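# A one-coin proof that the Viterbi process regenerates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Lember and Sova states that a pairwise Markov model and its Viterbi process are jointly regenerative, with finite mean cycle length. Their proof splits the chain and then thins the splitting times three times. We give a short proof that puts the whole barrier into the minorizing measure, so that every successful coin toss is already a regeneration.

The printed statement needs two repairs, and we show by counterexamples that it is false without them. The two repair conditions hold whenever the original construction does produce regeneration times, so nothing that construction can give is lost.

## 1. Setting and result

### Definitions

Let $Z=(X,Y)$ be a Markov chain on $\mathcal X\times\mathcal Y$, where $\mathcal X$ is a separable metric space and $\mathcal Y$ is a finite set with a distinguished state $1$. The chain has kernel $P$, measurable transition density $q$ and initial density $p$. We write $P_z$ and $P_\nu$ for its law when started from a point $z$ or a distribution $\nu$. The letters of a word $z_{1:n}$ are $z_k=(x_k,y_k)$. All sets in the hypotheses are Borel.

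Given observations $x_{1:N}$, the *weight* of a path $y_{1:N}$ is
$$p(x_1,y_1)\prod_{k=2}^N q(x_k,y_k\mid x_{k-1},y_{k-1}).$$
The weight of a segment $y_{s:t}$ is the product of the $q$-factors with $s<k\le t$. *Best* means of largest weight, with ties broken by a fixed lexicographic order (left-to-right or right-to-left). The best path is denoted $v(x_{1:N})$. The *Viterbi process* is $V_t=\lim_N v(X_{1:N})_t$, when these limits exist almost surely.

Fix $a,r\ge1$ and put $M=a+r+1$. Let $\delta_t(i)$ be the largest weight of a path $y_{1:t}$ ending in $i$. Let $p_{ij}(x_{t:t+r})$ be the largest weight of a segment $y_{t:t+r}$ from $i$ to $j$. A time $t$ is a *node* if, for all $i\ne1$ and all $j$,
$$\delta_t(1)\,p_{1j}(x_{t:t+r})\ \ge\ \delta_t(i)\,p_{ij}(x_{t:t+r}),\quad\text{strictly if the left side is positive.}\tag{1}$$
A word in $\mathcal X^M$ is a *barrier* if $t$ is a node whenever the word occurs as $x_{t-a:t+r}$. These are the strong 1-nodes and strong 1-barriers of order $r$ of [10].

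Given a process $U$ and finite random times $S_1<S_2<\cdots$, the *future of $U$ at $S_k$* is
$$\big((U_{S_k+t})_{t\ge0},\ (S_{k+j}-S_k)_{j\ge0}\big).$$
The process is *regenerative* if there are times for which this future has a law not depending on $k$ and is independent of $(U_{1:S_k-1},S_{1:k})$. As in [10], the times may use auxiliary randomness.

### The known theorem

The hypotheses are as follows.

**(H1)** There are $L\subset\mathcal X^a$, $R\subset\mathcal X^{r+1}$ and $i_0\in\mathcal Y$ such that $\mathcal X^*=L\times R$ consists of barriers. For every $z$, $P_z$-almost surely, infinitely many $t$ satisfy $X_{t-a+1:t}\in L$ and $Y_t=i_0$.

Put $C=\{(x_a,i_0):x_{1:a}\in L\}$ and $\tau=\min\{k\ge1:Z_{k+1}\in C\}$.

**(H2)** There are $\beta\in(0,1)$ and a probability measure $\nu$ such that $P(z,\cdot)\ge\beta\nu$ for $z\in C$, and $P_\nu(X_{1:r+1}\in R)>0$.

**(H3)** $m:=\sup_{z\in C}E_z\tau<\infty$.

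In the notation of [10], (H1) is (R1)(i)–(iii), (H2) combines (R2) and (R1)(iv), and (H3) is (R3). Theorem 2.1 of Lember and Sova [10] asserts that, under (R1) and (R2), words of $\mathcal X^*$ almost surely occur infinitely often, $V$ exists, and $(Z,V)$ is regenerative. It also asserts that the cycles have finite mean under (R3).

For hidden Markov models, existence and regeneration of $V$ go back to Caliebe and Rösler [2, 3] and to Lember and Koloydenko [7, 8]. Existence for pairwise models is proved in [9]. I know of no proof of the general regeneration theorem other than that in [10].

### Two necessary repairs

The theorem cannot be proved verbatim, for two reasons.

**First repair.** Condition (R1)(iv) is used in the proof in [10] only to obtain $P_\nu(X_{1:r+1}\in R)>0$. It is written with a projection of $R$ where a section is needed, and does not literally imply this (Example A). We have therefore put the positivity itself in (H2). Without it, the times constructed in [10] are infinite.

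**Second repair.** The Viterbi path just *before* a node $t$ can depend on $X_t$. A regeneration of $Z$ at a node is therefore not always a regeneration of $(Z,V)$, although [10] assumes that it is. In fact $(Z,V)$ may have no regeneration times at all (Example B).

To state the missing condition, let $\nu_n$ be the law of $Z_{1:n}$ under $P_\nu$, and let $\varphi(x_{s:t})$ be the best segment $y_{s:t}$ from $1$ to $1$. We use two kinds of words.

* A *cap* is a word $z_{1:r+1}$ with $x_{1:r+1}\in R$.
* A *brick* is a word $z_{1:n}$, $n\ge M$, with $x_{1:r+1}\in R$, $x_{n-a+1:n}\in L$ and $y_n=i_0$.

A brick ends in $C$. When a brick is followed by a brick or a cap, a barrier lies across the joint.

**(H4)** There are a set $A$ of bricks of a common length $n$ and a set $B$ of caps, with $\nu_n(A)\nu_{r+1}(B)>0$, such that
$$(z,z')\mapsto\varphi(x_1,\dots,x_n,x'_1)$$
is $\nu_n\otimes\nu_{r+1}$-almost everywhere constant on $A\times B$.

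Proposition 2 shows that (H4) holds whenever the times of [10] are regeneration times for $(Z,V)$. It is also automatic for hidden Markov models, Markov switching models, countable $\mathcal X$, and continuous $q$. This includes all three classes of examples in [10, Section 3].

### The result

**Theorem 1.** *Assume (H1) and (H2). There are an integer $n$ and almost surely finite times $n<S_1<S_2<\cdots$ with the following properties.*

*(a) $X_{S_k-a:S_k+r}\in\mathcal X^*$ for every $k$, and $V$ exists.*

*(b) The future of $(Z,V)$ at $S_k$ has a law not depending on $k$, and is independent of $(Z_{1:S_k-1},\,V_{1:S_k-n},\,S_{1:k})$.*

*(c) Under (H4), the times can be chosen so that, in addition, $V_{S_k-n:S_k}$ is almost surely a fixed word. Then $(Z,V)$ is regenerative with regeneration times $S_k$.*

*(d) Under (H3), $E[S_2-S_1]<\infty$, also for the choice made in (c).*

**What is new.** The proof in [10] uses four nested sequences of times:

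1. the splitting times of the one-step kernel;
2. those whose index lies in a residue class, chosen by a pigeonhole argument;
3. those preceded by a word of $L$;
4. those followed by a word of $R$.

The last selection looks into the future, so independence needs a separate conditioning argument (see [6] for the general theory of such times). The finite mean must then be carried through all four sequences.

Here a single inequality, (2), replaces the three selections. There is no conditioning on the future, and one geometric sum gives an explicit bound on the mean. The counterexamples and condition (H4) are also new.

The coin is the splitting device of Athreya and Ney [1] and Nummelin [11], applied to words. Comets and Zeitouni [4] use auxiliary coins to force a pattern in a different setting. Step 3 is the familiar piecewise description of the Viterbi path [8, 9], which we prove in full. No result of these papers is assumed.

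## 2. Proof of Theorem 1

### Step 1. One inequality

Under $P_\nu$, the chain begins with a cap with positive probability, by (H2). On that event some initial word is almost surely a brick, by (H1). Hence, for some $n$, there are a set $A$ of bricks of length $n$ and a set $B$ of caps with $\nu_n(A)\nu_{r+1}(B)>0$. Fix such sets, taking those of (H4) if it holds. Put
$$\alpha=\nu_n(\cdot\mid A),\qquad \lambda=\nu_{r+1}(\cdot\mid B),\qquad \ell=2n+r+1,\qquad \varepsilon=\beta^3\nu_n(A)^2\nu_{r+1}(B)\in(0,1).$$

From any point of $C$, the law of the next $k$ letters dominates $\beta\nu_k$. For $k=n$ it therefore dominates $\beta\nu_n(A)\,\alpha$, and for $k=r+1$ it dominates $\beta\nu_{r+1}(B)\,\lambda$. Since bricks end in $C$, the Markov property lets us multiply these bounds:
$$P_z(Z_{2:\ell+1}\in\cdot)\ \ge\ \varepsilon\;\alpha\otimes\alpha\otimes\lambda\qquad(z\in C).\tag{2}$$

### Step 2. One coin

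Write the left side of (2) as $\varepsilon\,\alpha\otimes\alpha\otimes\lambda+(1-\varepsilon)K(z,\cdot)$, where $K$ is a probability kernel. Draw $Z_1$ from the initial law. Then extend the sequence repeatedly by the following rule, in which $z$ is the last letter written so far and every draw uses fresh randomness.

* If $z\notin C$, append one letter drawn from $P(z,\cdot)$.
* If $z\in C$, toss a coin that shows heads with probability $\varepsilon$.
  * On tails, append a word drawn from $K(z,\cdot)$.
  * On heads, append two independent bricks drawn from $\alpha$, make a **cut**, and append a cap drawn from $\lambda$.

This produces the law of the chain. Indeed, chop the chain after $Z_1$ into pieces, each of length $\ell$ if the preceding letter is in $C$ and of length $1$ otherwise. By the strong Markov property, these pieces have exactly the conditional laws prescribed by the rule. We may therefore take the constructed sequence as $Z$.

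The coin is tossed infinitely often, since otherwise $Z$ would eventually stay outside $C$, contrary to (H1). So there are infinitely many cuts. Let $S_k$ be the position of the first letter after the $k$-th cut. Both $S_k-n$ and $S_k$ start a word of $R$ that follows a word of $L$. Hence both are nodes, and $X_{S_k-a:S_k+r}\in\mathcal X^*$.

After each cut, the procedure draws a cap from $\lambda$ and resumes the same rule. It never consults anything produced before the cut. Consequently:

> $(*)$ The future of $Z$ at $S_k$ has a law not depending on $k$, and is independent of $(Z_{1:S_k-1},S_{1:k})$.

### Step 3. The Viterbi path

Almost surely, the true path $Y_{1:N}$ has positive weight for every $N$, because that weight is the density of $Z_{1:N}$ evaluated at $Z_{1:N}$. So $v=v(X_{1:N})$ also has positive weight.

If $t$ is a node and $N\ge t+r$, then $v_t=1$. For suppose that $v_t=i\neq1$, and let $j=v_{t+r}$. The weight of $v_{1:t+r}$ is positive and at most the right side of (1), so it is strictly less than the left side. The left side is the weight of another path ending in $j$ at time $t+r$. Substituting that path for $v_{1:t+r}$ increases the weight of $v$, a contradiction.

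Now let $s<t$ be nodes and $N\ge t+r$. Then $v_{s:t}=\varphi(X_{s:t})$, and $v_{1:t}$ is the best path of length $t$ ending in $1$, which we denote $\varphi_0(X_{1:t})$. Otherwise, substituting the better piece would either increase the weight of $v$, or preserve it and win the lexicographic tie.

These pieces do not depend on $N$, and there are infinitely many nodes. So $V$ exists, which completes (a). Moreover,
$$V_{1:S_k-n}=\varphi_0(X_{1:S_k-n}),\qquad V_{S_k-n:S_k}=\varphi(X_{S_k-n:S_k}),\qquad V_{S_j:S_{j+1}}=\varphi(X_{S_j:S_{j+1}}).\tag{3}$$

By the first identity, $V_{1:S_k-n}$ is a measurable function of $Z_{1:S_k-1}$. By the third, applied for all $j\ge k$, the future of $(Z,V)$ at $S_k$ is a fixed measurable function of the future of $Z$ at $S_k$. So $(*)$ gives (b).

In the second identity, $X_{S_k-n:S_k}$ consists of the observations of the brick before the cut and the first observation of the cap after it. This brick and cap have joint law $\alpha\otimes\lambda$. Under (H4), $V_{S_k-n:S_k}$ is therefore almost surely constant. Together with (b), this gives (c).

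### Step 4. The mean

Let $T_j$ be the position of the last letter written before the $j$-th toss. Let $\mathcal G_j$ be the $\sigma$-field of everything drawn before that toss. Given $\mathcal G_j$, the sequence from $T_j$ onwards is the chain started at $Z_{T_j}\in C$, by the argument of Step 2.

The time $T_{j+1}$ is the first visit to $C$ at or after $T_j+\ell$. It therefore comes no later than the $\ell$-th return to $C$ after $T_j$. By (H3) and the strong Markov property,
$$E[T_{j+1}-T_j\mid\mathcal G_j]\le\ell m.$$

Let $J$ be the index of the toss giving the second head. Then $EJ=2/\varepsilon$, $\{J\ge j\}\in\mathcal G_j$, and $T_1<S_1<S_2\le T_{J+1}$. Hence
$$E[S_2-S_1]\le\sum_{j\ge1}E\big[(T_{j+1}-T_j)\mathbf 1_{\{J\ge j\}}\big]\le\ell m\sum_{j\ge1}P(J\ge j)=\frac{2\ell m}{\varepsilon}.$$
This proves (d). ∎

**Remark.** By $(*)$, the cycles $Z_{S_k:S_{k+1}-1}$ are i.i.d. By (3), each closed cycle $(Z,V)_{S_k:S_{k+1}}$ is a fixed function of two consecutive ones. The closed cycles are thus stationary and one-dependent even without (H4). This is all the independence used in the law of large numbers of [10, Theorem 4.1 and Appendix A], so that application does not need (H4).

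The remaining two sections only justify the repairs to the statement.

## 3. When (H4) holds

**Proposition 2.** *Assume (H1) and (H2). Then (H4) holds in each of the following cases.*

1. *$\mathcal X$ is countable.*
2. *$q(x,j\mid x',i)=\pi_{ij}f_j(x\mid x')$, as in Markov switching and hidden Markov models.*
3. *$q$ is continuous.*
4. *$(Z,V)$ has regeneration times $S'_k$ such that $X_{S'_k-a:S'_k+r}\in\mathcal X^*$, $Y_{S'_k-1}=i_0$, and the law of $(Z_{S'_k+t})_{t\ge0}$ is absolutely continuous with respect to $P_\nu$.*

The times constructed in [10] have the three properties listed in case 4, the law in question being $P_\nu(\cdot\mid X_{1:r+1}\in R)$. So Theorem 1(c) applies whenever those times are regeneration times for $(Z,V)$.

*Proof.* For cases 1–3, take any $A,B$ as in Step 1 and put $\rho=\alpha\otimes\lambda$.

*Case 1.* Shrink $A$ and $B$ to single words of positive measure.

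*Case 2.* The observation $x'_1$ enters the weights compared in $\varphi(x_{1:n},x_1')$ only through the common factor $f_1(x_1'\mid x_n)$. This factor is positive $\rho$-almost everywhere, because by Step 3 a path of positive weight passes through $1$ at time $S_1$. Cancelling it shows that $\varphi$ agrees almost everywhere with a function of the brick alone. That function takes finitely many values. Shrink $A$ to a level set of positive measure.

*Case 3.* The support of $\rho$ has full measure, by separability. Choose a point of the support at which the set of segments from $1$ to $1$ of largest weight has as few elements as possible. By continuity, nearby points have no other maximizers. By minimality, nearby points of the support have exactly the same maximizers, and hence the same $\varphi$. Intersect $A\times B$ with a small open rectangle around the chosen point.

*Case 4.* Put $s=S'_1$ and $t=S'_{M+1}$. Then $Z_{s:t-1}$ is a brick and $Z_{t:t+r}$ is a cap. Choose $n$ and $y\in\mathcal Y^n$ such that
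$$D=\{t-s=n,\ V_{s:t-1}=y\}$$
has positive probability. Both $D$ and the brick are determined by the past at the regeneration time $t$. So the brick and the cap are independent given $D$. Their conditional laws have densities $f$ and $g$ with respect to $\nu_n$ and $\nu_{r+1}$. By Step 3, $\varphi(X_{s:t})=(y,1)$ almost surely on $D$. Thus (H4) holds with $A$ the set of bricks where $f>0$ and $B$ the set of caps where $g>0$. ∎

## 4. The printed statement is false without the repairs

### Example A: projections do not suffice

The printed (R1)(iv) asks for a state $i_1$ such that $P_{(x,i_1)}(X_{2:r+1}\in R')>0$ for every first coordinate $x$ of a word in $R$. Here $R'$ is the projection of $R$ on its last $r$ coordinates. The printed (R2) asks that $\nu$ be carried by these points $(x,i_1)$. If $R'$ is replaced by the section $\{u:(x,u)\in R\}$, integration against $\nu$ gives the positivity in (H2).

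With the projection, the theorem fails. Let $\mathcal Y=\{1\}$ and let $X$ be i.i.d. uniform on $[0,1]$. Take $a=r=1$, $L=[0,1]$, $R=\{(x,x):x\in[0,1]\}$, $\nu$ uniform and $\beta=\frac12$. All the printed hypotheses hold, but almost surely no word of $\mathcal X^*$ ever occurs.

### Example B: no regeneration times exist

We use a partition of a product space in which both parts meet every rectangle of positive measure in positive measure. Such partitions were studied by Erdős and Oxtoby [5].

Let $h:\mathbb R/\mathbb Z\to\{-1,+1\}$ be a Borel function with $\int h=0$ that takes each value on a set of positive measure in every arc. To construct it, enumerate the rational intervals of $[0,\frac12)$. Inductively choose two nowhere dense compact sets of positive measure in each, all pairwise disjoint. Put $h=+1$ on the first set of each pair and $h=-1$ elsewhere in $[0,\frac12)$. Extend by $h(u+\frac12)=-h(u)$.

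**The model.** Let $\mathcal X$ be the disjoint union of two copies $\mathbb T_0,\mathbb T_1$ of $\mathbb R/\mathbb Z$, with Lebesgue measure. Differences of points are computed in $\mathbb R/\mathbb Z$. Let $\mathcal Y=\{-1,+1\}^2$, and name one of its four elements "state $1$". Define
$$q\big(x,(b,c)\mid x',i\big)=\tfrac14\Big(1+\tfrac b2\,h(x-x')\Big)\qquad(x'\in\mathbb T_0,\ x\in\mathbb T_1,\ i\in\mathcal Y),$$
$$q\big(x,1\mid x',(b,c)\big)=1+\tfrac c2\,h(x-x')\qquad(x'\in\mathbb T_1,\ x\in\mathbb T_0),$$
and $q=0$ otherwise. Start the chain from $\nu$, the uniform law on $\mathbb T_0\times\{1\}$.

**The hypotheses hold.** Take $a=r=1$, $L=\mathbb T_1$, $R=\mathbb T_0\times\mathbb T_1$ and $i_0=i_1=1$.

* If $t\ge2$ and $x_t\in\mathbb T_0$, then $\delta_t(i)=0$ for $i\ne1$. So $L\times R$ consists of barriers.
* The chain alternates between the circles. At each step into $\mathbb T_1$, the hidden state is uniform on $\mathcal Y$ given the past. So $C=\mathbb T_1\times\{1\}$ is visited infinitely often from every starting point, and $m=8$.
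* We have $P(z,\cdot)\ge\frac12\nu$ on $C$, and $P_{(x,1)}(X_{1:2}\in R)=1$ for all $x\in\mathbb T_0$.

Thus (H1)–(H3) hold, and so do the printed (R1)–(R3).

**The Viterbi process.** If $X_t\in\mathbb T_1$, the two coordinates of $y_t$ are optimized separately, and
$$V_t=\big(h(X_t-X_{t-1}),\ h(X_{t+1}-X_t)\big).$$
Hence, for every $t\ge2$, the value $h(X_t-X_{t-1})$ is determined by $V_{t-1}$, $V_t$ and the circle containing $X_t$.

**There is no regeneration.** Suppose that $(Z,V)$ has regeneration times, and let $S\ge2$ be the second one. Then $(X_{S-1},V_{S-1})$ and $(X_S,V_S)$ are independent. Condition on an event of positive probability that fixes $V_{S-1}$, $V_S$ and the circle containing $X_S$. This is a product event, so $X_{S-1}$ and $X_S$ remain independent, while $h(X_S-X_{S-1})$ becomes constant.

Every $X_t$ has an absolutely continuous law and $S$ takes countably many values. So $X_{S-1}$ and $X_S$, viewed in $\mathbb R/\mathbb Z$, have conditional densities $f$ and $g$. The density of $X_S-X_{S-1}$ at $d$ is at least
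$$\int\min\{f(u),1\}\,\min\{g(u+d),1\}\,du.$$
This function of $d$ is continuous, by continuity of translation in $L^1$, and has positive integral. It is therefore positive on an arc. So $h(X_S-X_{S-1})$ takes both values with positive probability, a contradiction. ∎

**A finite variant.** Replace $\mathbb R/\mathbb Z$ by $\mathbb Z/2\mathbb Z$ with its uniform probability measure, and take $h(u)=(-1)^u$. At the times $S_k$ of [10], $X_{S_k}$ is uniform on two points and is determined by $(X_{S_k-1},V_{S_k-1})$. So those times are not regeneration times for $(Z,V)$. Yet $(Z,V)$ is regenerative, by Proposition 2 and Theorem 1(c). The construction of Section 2 thus succeeds in strictly more cases than the original one.
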